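\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\eSR}{\epsilon^{\mathrm{SR}}}
\newcommand{\eNS}{\epsilon^{\mathrm{NS}}}
\newcommand{\Esc}{E_{\mathrm{sc}}}
\newcommand{\Wn}{W^{\otimes n}}
\newcommand{\EE}{\mathbb{E}}

\title{Channel Simulation Exponents from a Sliding Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oufkir, Cao, Cheng and Berta found the error and strong converse exponents of channel simulation in worst case total variation distance, under shared randomness and under non-signaling assistance. We give a short, self-contained proof of their formulas. Both difficult directions follow from one observation: if the order of an exponential tilt is raised one letter at a time, the realized log-likelihood ratio moves in small steps and cannot jump over a threshold. The proof uses no types, de Finetti reduction, minimax theorem or variance estimate, and it retains polynomial prefactors. It covers all rates for the strong converse exponent. For the error exponent it covers all rates other than the max-information of the channel, where we show that the original statement is false.
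\end{abstract}

\section{Introduction}

In channel simulation, a sender and a receiver imitate a noisy channel $W$ by means of a noiseless message and a shared resource. With free shared randomness, the least message rate that allows a vanishing error is the capacity of $W$~\cite{BSST}, and the second-order correction is also known~\cite{CRBT}. At a fixed rate above capacity the error vanishes exponentially fast, and at a fixed rate below capacity it approaches one exponentially fast.

The two exponents were identified by Oufkir, Cao, Cheng and Berta~\cite{OCCB}. Let $\eSR_n$ and $\eNS_n$ be the least worst case total variation distance (TVD) with which $\Wn$ can be simulated using $\lfloor e^{nr}\rfloor$ messages, $r>0$, under shared randomness (SR) and non-signaling (NS) assistance. Their result, which we reprove in Theorems~\ref{thm:EE} and~\ref{thm:SC}, reads
\begin{align}
\lim_{n\to\infty}-\tfrac1n\log\eSR_n=\lim_{n\to\infty}-\tfrac1n\log\eNS_n
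&=E(r):=\sup_{s\ge0}\,s\,(r-I_{1+s}),\label{eq:EE}\\
\lim_{n\to\infty}-\tfrac1n\log(1-\eSR_n)=\lim_{n\to\infty}-\tfrac1n\log(1-\eNS_n)
&=\Esc(r):=\sup_{\alpha\in[0,1]}(1-\alpha)(I_\alpha-r).\label{eq:SC}
\end{align}
Here the R\'enyi information of the channel and the R\'enyi divergence are
\[
I_\alpha:=\sup_{p}\inf_{q}D_\alpha(p\cdot W\|p\times q),\qquad
D_\alpha(P\|Q):=\frac1{\alpha-1}\log\sum_uP(u)^\alpha Q(u)^{1-\alpha},
\]
where $p$ and $q$ range over input and output distributions, and $D_0$, $D_1$ are defined as limits.

One rate has to be removed from~\eqref{eq:EE}, namely $r=I_\infty:=\sup_\alpha I_\alpha$. The October 2024 version of~\cite{OCCB} states~\eqref{eq:EE} for all $r>0$, but a noiseless bit at $r=\log2$ has zero error and $E(r)=0$. Appendix~\ref{app} shows that~\eqref{eq:EE} fails at $r=I_\infty$ for \emph{every} channel with $I_\infty>0$. We therefore prove~\eqref{eq:EE} at exactly the rates where it is true, and~\eqref{eq:SC} at all rates.

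In each formula one inequality is a Chernoff bound, and the difficulty is to show that this bound is tight. The usual method is to find a tilted distribution under which the log-likelihood ratio concentrates at the threshold $nr$. This takes work, because the optimal input and output distributions vary with the R\'enyi order and $s\mapsto sI_{1+s}$ need not be differentiable.

We avoid finding that distribution. We draw one long sequence of independent letters, each tilted to a slightly higher order than the one before, and slide a window of length $n$ along it. Each move replaces a single letter, so the log-likelihood ratio of the window changes little. Either a window at one end is already on the favorable side of the threshold, or some window lands next to the threshold. The successful window depends on the sample, but there are only $O(n^2)$ windows and we can sum over all of them.

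Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:oneshot} defines the task and proves the standard one-shot facts that we use. Section~\ref{sec:EE} introduces the sliding window and proves~\eqref{eq:EE}, Section~\ref{sec:SC} proves~\eqref{eq:SC}, and Section~\ref{sec:end} concludes.

\subsection{Related Works}\label{sec:related}

The proof in~\cite{OCCB} starts from the exact non-signaling cost of~\cite{CRBT} and passes to shared randomness by the rounding theorem of~\cite{BFO}. Its two difficult directions use a de Finetti reduction, the method of types, approximation and continuity lemmas for types, four applications of Sion's minimax theorem, and the variational formula for $D_\alpha$. Here these tools are replaced by Lemma~\ref{lem:window}.

Exponents for other distances are known as well. Li and Yao~\cite{LY} and Oufkir, Yao and Berta~\cite{OYB} treat the purified distance. The classical strong converse analysis in~\cite{OYB} uses auxiliary channels and Chebyshev's inequality, with a prefactor $e^{-O(\sqrt n\log n)}$. Li, Li and Yu~\cite{LLY} treat R\'enyi divergences. In their formulation, which allows $o(n)$ additional communication, the error exponent at $r=I_\infty$ is infinite.

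Our preliminary steps and easy directions are not new. Proposition~\ref{prop:oneshot} is the meta-converse of~\cite{CLMW,CRBT} together with rejection sampling as in~\cite{CRBT,BFO,LLY}. Lemma~\ref{lem:renyi} combines Sibson's identity~\cite{Sibson} with Gallager's optimality conditions~\cite{Gallager}; see also~\cite{Csiszar}. Propositions~\ref{prop:EEach} and~\ref{prop:SCconv} follow~\cite{OCCB,LLY}. The comparison of two output distributions by Markov's inequality in Section~\ref{sec:EEconv} is the usual information spectrum step~\cite{HN}. The device of adding $1/n$ to an output distribution, used in Section~\ref{sec:SCach}, appears in~\cite{OCCB}.

The closest precedents for the difficult directions are proofs of the sphere packing bound. Shannon, Gallager and Berlekamp~\cite{SGB} tilt against an output distribution that depends on the order, and select the order by a continuity argument. Augustin's method, as developed by Nakibo\u{g}lu~\cite{Nak1}, averages R\'enyi centers over the order, selects the order by the intermediate value theorem, and obtains polynomial prefactors through moment and Berry--Esseen estimates. Its version for feedback~\cite{Nak2} uses different orders on different subblocks. We borrow the ideas of tilting against R\'enyi centers and of mixing over orders. Replacing one coordinate at a time is the familiar hybrid argument. What we add is to apply the intermediate value argument to the \emph{realized} log-likelihood ratio along such a sequence of hybrids. This selects the order and replaces concentration in a single step, and it serves for both exponents.

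\subsection{Notations}

\begin{itemize}
\item Logarithms are natural, $\log0=-\infty$, $(t)_+:=\max\{t,0\}$, and $[m]:=\{1,\dots,m\}$.
\item The alphabets $\cX,\cY$ are finite, and pmf stands for probability mass function. We write $W_x:=W(\cdot|x)$, and $W_{\min}$ is the least positive entry of $W$. Bold letters denote strings of length $n$.
\item For pmfs, $\|P-Q\|_{\mathrm{TVD}}:=\frac12\sum|P-Q|=1-\sum\min\{P,Q\}$.
\item We use two basic properties of $D_\alpha$: it is non-negative, and it is non-decreasing in $\alpha\ge0$, with $D_1$ the relative entropy~\cite{vEH}. Hence $I_\alpha$ is non-decreasing. Taking $q$ uniform shows $0\le I_\alpha\le\log|\cY|$.
\end{itemize}

\section{Channel Simulation and One-Shot Bounds in TVD}\label{sec:oneshot}

A code with $M$ messages produces a channel $\widetilde W$ from $\cX$ to $\cY$, and its distortion is $\max_x\|W_x-\widetilde W_x\|_{\mathrm{TVD}}$. We consider two kinds of codes.
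\begin{itemize}
\item An NS code is a conditional pmf $\cN(i,y|x,j)$, with $i,j\in[M]$, such that $\sum_y\cN(i,y|x,j)$ does not depend on $j$ and $\sum_i\cN(i,y|x,j)$ does not depend on $x$. It produces $\widetilde W(y|x)=\sum_j\cN(j,y|x,j)$.
\item An SR code is the special case $\cN(i,y|x,j)=\sum_\omega\mu(\omega)\,\mathcal E(i|x,\omega)\,\mathcal D(y|j,\omega)$, where $\mu$ is the pmf of the shared randomness, $\mathcal E$ is a stochastic encoder and $\mathcal D$ is a stochastic decoder.
\end{itemize}
The infimal distortions satisfy $\eNS(M,W)\le\eSR(M,W)$. The quantities $\eNS_n,\eSR_n$ of the introduction are their values at $(\lfloor e^{nr}\rfloor,\Wn)$. For a pmf $q$ on $\cY$ and a real $K\ge1$, put
\[
\Delta_x(K,q):=\sum_y\big(W(y|x)-Kq(y)\big)_+=1-\sum_y\min\{W(y|x),Kq(y)\}.
\]
When the channel is $\Wn$ we write $\Delta_{\bx}(K,q)$.

\begin{proposition}[One-shot bounds]\label{prop:oneshot}
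Let $M$ be a positive integer.
\begin{enumerate}
\item[(a)] For every NS code with $M$ messages there is a pmf $q$ with $\widetilde W_x\le Mq$ for all $x$. The distortion of the code is at least $\max_x\Delta_x(M,q)$.
\item[(b)] For every pmf $q$ and real $K\ge1$,
\[
1-\eSR(M,W)\ge(1-e^{-M/K})\big(1-\max_x\Delta_x(K,q)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The pmf $q(y):=\frac1M\sum_{i,j}\cN(i,y|x,j)$ does not depend on $x$, and $\widetilde W_x\le Mq$. Hence $\sum\min\{W_x,\widetilde W_x\}\le\sum\min\{W_x,Mq\}$.

(b) The parties share $M$ independent samples from $q$. Given $x$, let $f:=\min\{W_x,Kq\}$. The sender inspects the samples in order and accepts a sample $y$ with probability $f(y)/(Kq(y))$. The message is the index of the first accepted sample, or $1$ if there is none, and the receiver outputs the indexed sample. Each trial succeeds with probability $\sum_yf(y)/K\le1/K$, so
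\[
\widetilde W_x\ge\sum_{m=0}^{M-1}\Big(1-\frac1K\Big)^m\frac fK\ge(1-e^{-M/K})f.
\]
Since also $W_x\ge f$, we get $\sum\min\{W_x,\widetilde W_x\}\ge(1-e^{-M/K})\sum f$.
\end{proof}

The next lemma supplies the distributions that we will insert into these bounds.

\begin{lemma}[Optimal input and R\'enyi center]\label{lem:renyi}
For each $\alpha\in(0,1)\cup(1,\infty)$ there are pmfs $p_\alpha$ on $\cX$ and $q_\alpha$ on $\cY$ such that
\begin{align}
\sum_xp_\alpha(x)W(y|x)^\alpha&=e^{(\alpha-1)I_\alpha}\,q_\alpha(y)^\alpha&&\text{for all }y,\label{eq:marg}\\
D_\alpha(W_x\|q_\alpha)&\le I_\alpha&&\text{for all }x.\label{eq:center}
\end{align}
\end{lemma}

\begin{proof}
Let $g_p(y):=(\sum_xp(x)W(y|x)^\alpha)^{1/\alpha}$ and $G_p:=\sum_yg_p(y)$. By the definition of $D_\alpha$,
\[
D_\alpha(p\cdot W\|p\times q)=\tfrac\alpha{\alpha-1}\log G_p+D_\alpha(g_p/G_p\|q),
\qquad\text{so}\qquad I_\alpha=\max_p\tfrac\alpha{\alpha-1}\log G_p.
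\]
Let $p_\alpha$ attain this maximum, write $g,G$ for $g_{p_\alpha},G_{p_\alpha}$, and set $q_\alpha:=g/G$. This gives~\eqref{eq:marg}.

Now differentiate $G_p$ along $p=(1-t)p_\alpha+t\delta_x$ at $t=0^+$. An output with $g(y)=0$ contributes the term $t^{1/\alpha}W(y|x)$. This term has slope zero unless $\alpha>1$ and $W(y|x)>0$, in which case its infinite slope would contradict optimality. The derivative is therefore
\[
\frac1\alpha\sum_{y:\,g(y)>0}g(y)^{1-\alpha}\big(W(y|x)^\alpha-g(y)^\alpha\big)
=\frac G\alpha\Big(e^{(\alpha-1)(D_\alpha(W_x\|q_\alpha)-I_\alpha)}-1\Big).
\]
By optimality it is at most $0$ if $\alpha>1$ and at least $0$ if $\alpha<1$. Either way~\eqref{eq:center} follows.
\end{proof}

\section{Error Exponent for Channel Simulation}\label{sec:EE}

Since $\eNS_n\le\eSR_n$, it suffices to prove achievability for SR codes and converses for NS codes. We do so for the error exponent in this section.

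\subsection{Achievability for the Error Exponent}

\begin{proposition}\label{prop:EEach}
For all $s\ge0$ and all positive integers $n$ and $M\ge n^2$,
\[
\eSR(M,\Wn)\le e^{-n^2}+(n^2/M)^s\,e^{nsI_{1+s}}.
\]
\end{proposition}

\begin{proof}
The case $s=0$ is trivial. For $s>0$ take $q=q_{1+s}^{\otimes n}$ and $K=M/n^2$. The inequality $(u-v)_+\le u^{1+s}v^{-s}$ and~\eqref{eq:center} give
\[
\Delta_{\bx}(K,q)\le K^{-s}\prod_{i=1}^ne^{sD_{1+s}(W_{x_i}\|q_{1+s})}\le K^{-s}e^{nsI_{1+s}}.
\]
By Proposition~\ref{prop:oneshot}(b), $\eSR(M,\Wn)\le e^{-M/K}+\max_{\bx}\Delta_{\bx}(K,q)$.
\end{proof}

\subsection{Converse for the Error Exponent}\label{sec:EEconv}

\begin{proposition}\label{prop:EEconv}
Let $0<r<I_\infty$, and let $a$ be a positive integer with $I_{1+a}>r$. There is a constant $c=c(W,r,a)>0$ such that, for all large $n$,
\[
\eNS_n\ge c\,n^{-2(a+1)}\,e^{-nE(r)}.
\]
\end{proposition}

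The proof rests on a deterministic lemma. Given positive integers $n$ and $a$, define
\begin{equation}\label{eq:window}
N:=an^2,\qquad w_j:=\min\{j/n^2,a\}\quad(j\in[N+n]),\qquad
\cJ_k:=\{k+1,\dots,k+n\}\quad(0\le k\le N).
\end{equation}
The sets $\cJ_k$ are the \emph{windows}. On the last window all weights $w_j$ equal $a$.

\begin{lemma}[Sliding window]\label{lem:window}
Let $Z_1,\dots,Z_{N+n}\in[-L,L]$, and put
\[
S_k:=\sum_{j\in\cJ_k}Z_j,\qquad T_k:=\sum_{j\in\cJ_k}w_jZ_j.
\]
If $S_N\ge0$, then some $k$ satisfies $S_k\ge0$ and $T_k\le(2a+1)L$.
\end{lemma}

\begin{proof}
For $j\in\cJ_k$ we have $|w_j-k/n^2|\le1/n$, so $T_k\le(k/n^2)S_k+L$. Take the least $k$ with $S_k\ge0$. If $k=0$, then $T_k\le L$. Otherwise $S_k\le S_{k-1}+2L\le2L$, and $k/n^2\le a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:EEconv}]
Use the notation~\eqref{eq:window}, and set
\[
M:=\lfloor e^{nr}\rfloor,\qquad\alpha_j:=1+w_j,\qquad C:=4(N+1),\qquad r':=r+\tfrac1n\log(2C).
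\]
Fix an NS code for $\Wn$ with $M$ messages and distortion $\epsilon$. Let $q$ be the pmf on $\cY^n$ given by Proposition~\ref{prop:oneshot}(a).

\emph{The tilted letters.} Whenever $W(y|x)>0$, we have
\begin{equation}\label{eq:bounded}
\log\frac1{q_{\alpha_j}(y)}\le\frac{2\log|\cY|}{W_{\min}}.
\end{equation}
Indeed, by~\eqref{eq:center}, the sum of non-negative terms $\sum_yW(y|x)\log(1/q_{\alpha_j}(y))$ is at most $D_1(W_x\|q_{\alpha_j})+\log|\cY|\le2\log|\cY|$. On the pairs with $W(y|x)>0$, define
\[
V_j(x,y):=p_{\alpha_j}(x)\,W(y|x)^{1+w_j}\,q_{\alpha_j}(y)^{-w_j}\,e^{-w_jI_{\alpha_j}}.
\]
By~\eqref{eq:marg}, $V_j$ is a pmf whose output marginal is $q_{\alpha_j}$. Draw $(X_j,Y_j)\sim V_j$ independently for $j\in[N+n]$, and let
\[
Z_j:=\log\frac{W(Y_j|X_j)}{q_{\alpha_j}(Y_j)}-r'.
\]
Since $r'\to r$, the bound~\eqref{eq:bounded} gives $|Z_j|\le L$ for some $L=L(W,r,a)$ independent of $n$. The pmfs $V_j$ and $p_{\alpha_j}\cdot W$ have the same support, and
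\begin{equation}\label{eq:ratio}
\frac{p_{\alpha_j}(X_j)W(Y_j|X_j)}{V_j(X_j,Y_j)}
=e^{-w_j(r'-I_{\alpha_j})}\,e^{-w_jZ_j}
\ge(2C)^{-a/n}\,e^{-E(r)}\,e^{-w_jZ_j}.
\end{equation}

\emph{One bound per window.} Let $\bX_k,\bY_k$ be the strings $(X_j)_{j\in\cJ_k}$ and $(Y_j)_{j\in\cJ_k}$, and put $R_k:=q(\bY_k)/\prod_{j\in\cJ_k}q_{\alpha_j}(Y_j)$. Then
\[
\frac{Mq(\bY_k)}{\Wn(\bY_k|\bX_k)}=MR_ke^{-S_k-nr'}\le\frac{R_ke^{-S_k}}{2C}.
\]
Average the inequality $\epsilon\ge\Delta_{\bx}(M,q)$ over $\bx\sim\bigotimes_{j\in\cJ_k}p_{\alpha_j}$, and change measure with~\eqref{eq:ratio}. For every $k$ this gives
\begin{equation}\label{eq:perwindow}
\epsilon\ge(2C)^{-a}e^{-nE(r)}\;\EE\bigg[e^{-T_k}\Big(1-\frac{R_ke^{-S_k}}{2C}\Big)_+\bigg].
\end{equation}

\emph{Summing over the windows.} The output marginal of $V_j$ is $q_{\alpha_j}$, so $\EE R_k\le1$. By Markov's inequality, $\Pr[\max_kR_k>C]\le(N+1)/C=1/4$. The left side of~\eqref{eq:ratio} has mean one and $w_j=a$ on the last window, so for large $n$
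\[
\Pr[S_N<0]\le\EE\,e^{-aS_N}=e^{na(r'-I_{1+a})}\le1/4.
\]
Thus, with probability at least $1/2$, we have $S_N\ge0$ and $R_k\le C$ for all $k$. On this event, Lemma~\ref{lem:window} provides a window for which the bracket in~\eqref{eq:perwindow} is at least $\frac12e^{-(2a+1)L}$. All brackets are non-negative, so summing~\eqref{eq:perwindow} over $k$ yields
\[
(N+1)\,\epsilon\ge\tfrac14\,(2C)^{-a}\,e^{-(2a+1)L}\,e^{-nE(r)}.
\]
As $C=4(N+1)$ and $N=an^2$, this is the claim.
\end{proof}

The two propositions together determine the error exponent.

\begin{theorem}\label{thm:EE}
For every channel $W$ and every $r>0$ with $r\ne I_\infty$, the equalities~\eqref{eq:EE} hold. If $r<I_\infty$, both sequences in~\eqref{eq:EE} equal $E(r)+O(\frac{\log n}n)$.
\end{theorem}

\begin{proof}
Since $\lfloor e^{nr}\rfloor\ge e^{nr}/2$, Proposition~\ref{prop:EEach} shows that for large $n$ and all $s\ge0$,
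\begin{equation}\label{eq:upper}
\eNS_n\le\eSR_n\le e^{-n^2}+(2n^2)^se^{-ns(r-I_{1+s})}.
\end{equation}
Hence both lower limits in~\eqref{eq:EE} are at least $E(r)$. If $r>I_\infty$, then $E(r)=\infty$ and we are done. If $r<I_\infty$, choose $a$ as in Proposition~\ref{prop:EEconv}. The terms with $s>a$ in the definition of $E(r)$ are negative, so the supremum is finite and may be restricted to $s\le a$. Then~\eqref{eq:upper} gives $\eSR_n\le e^{-n^2}+(2n^2)^ae^{-nE(r)}$, and Proposition~\ref{prop:EEconv} gives the matching lower bound.
\end{proof}

\section{Strong Converse Exponent for Channel Simulation}\label{sec:SC}

We now bound $1-\eNS_n$ from above and $1-\eSR_n$ from below. Throughout this section $M:=\lfloor e^{nr}\rfloor$.

\subsection{Converse for the Strong Converse Exponent}

\begin{proposition}\label{prop:SCconv}
For all $r>0$ and $n\ge1$, we have $1-\eNS_n\le e^{-n\Esc(r)}$.
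\end{proposition}

\begin{proof}
Fix an NS code with distortion $\epsilon$, take $q$ from Proposition~\ref{prop:oneshot}(a), and let $\alpha\in(0,1)$. Average $1-\epsilon\le1-\Delta_{\bx}(M,q)$ over $\bx\sim p_\alpha^{\otimes n}$. Using $\min\{u,v\}\le u^\alpha v^{1-\alpha}$, then~\eqref{eq:marg}, and then H\"older's inequality, we obtain
\begin{align*}
1-\epsilon&\le M^{1-\alpha}\sum_{\by}q(\by)^{1-\alpha}\sum_{\bx}p_\alpha^{\otimes n}(\bx)\,\Wn(\by|\bx)^\alpha\\
&=M^{1-\alpha}e^{n(\alpha-1)I_\alpha}\sum_{\by}q(\by)^{1-\alpha}q_\alpha^{\otimes n}(\by)^\alpha
\le e^{-n(1-\alpha)(I_\alpha-r)}.
\end{align*}
Because $I_\alpha$ is bounded and $I_0\le I_\alpha$, the supremum of $(1-\alpha)(I_\alpha-r)$ over $(0,1)$ equals the supremum over $[0,1]$.
\end{proof}

\subsection{Achievability for the Strong Converse Exponent}\label{sec:SCach}

\begin{proposition}\label{prop:SCach}
For all $r>0$ and $n\ge1$,
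\[
1-\eSR_n\ge\frac{W_{\min}^3\,e^{-3r-|\cY|}}{64\,n^5}\;e^{-n\Esc(r)}.
\]
\end{proposition}

\begin{proof}
Use~\eqref{eq:window} with $a=1$, so that $N=n^2$ and $w_j\in(0,1]$. The weights themselves now serve as R\'enyi orders. Let $q_1$ be any pmf on $\cY$, and put $u_j:=q_{w_j}+1/n$.

\emph{The shared distribution.} Let $i(j)\in[n]$ be congruent to $j$ modulo $n$, so that $i$ maps each window bijectively onto $[n]$. Define
\[
Q_k(\by):=\prod_{j\in\cJ_k}u_j(y_{i(j)}),\qquad q:=\frac1{\kappa(N+1)}\sum_{k=0}^NQ_k,
\]
where $\kappa:=(1+|\cY|/n)^n\le e^{|\cY|}$ is the total mass of each $Q_k$. The pmf $q$ does not depend on the input. Fix an input $\bx$. Since $M\ge e^{nr}/2$ and the minimum is concave,
\begin{equation}\label{eq:mix}
1-\Delta_{\bx}(M,q)\ge\frac1{2e^{|\cY|}(N+1)}\sum_{k=0}^N\sum_{\by}\min\{\Wn(\by|\bx),e^{nr}Q_k(\by)\}.
\end{equation}

\emph{The tilted letters.} Draw $Y_j$ independently, for $j\in[N+n]$, from
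\[
V_j(y):=\Gamma_j^{-1}\,W(y|x_{i(j)})^{w_j}\big(e^ru_j(y)\big)^{1-w_j},
\]
where $\Gamma_j$ is the normalizing constant. Then $\Gamma_j\ge e^{-(1-w_j)(I_{w_j}-r)}\ge e^{-\Esc(r)}$. For $w_j<1$ this follows from~\eqref{eq:center} and $u_j\ge q_{w_j}$, and for $w_j=1$ it holds because $\Gamma_j=1$. Let
\[
Z_j:=\log\frac{W(Y_j|x_{i(j)})}{u_j(Y_j)}-r.
\]
As $1/n\le u_j\le2$, we have $|Z_j|\le L:=r+\log(2n/W_{\min})$.

\emph{One bound per window.} We have $e^ru_j(Y_j)/V_j(Y_j)=\Gamma_je^{-w_jZ_j}$, so a change of measure gives
\begin{equation}\label{eq:perwindow2}
\sum_{\by}\min\{\Wn(\by|\bx),e^{nr}Q_k(\by)\}\ge e^{-n\Esc(r)}\;\EE\big[e^{-T_k}\min\{e^{S_k},1\}\big].
\end{equation}

\emph{Summing over the windows.} If $S_N<0$, the bracket in~\eqref{eq:perwindow2} equals $1$ for $k=N$, because $T_N=S_N$. If $S_N\ge0$, Lemma~\ref{lem:window} provides a window for which the bracket is at least $e^{-3L}$. So for every outcome the brackets sum to at least $e^{-3L}$, and~\eqref{eq:mix} becomes
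\[
1-\Delta_{\bx}(M,q)\ge\frac{e^{-3L}\,e^{-n\Esc(r)}}{2e^{|\cY|}(n^2+1)}\qquad\text{for all }\bx.
\]
Apply Proposition~\ref{prop:oneshot}(b) with $K=M$, and use $1-1/e\ge1/2$ and $n^2+1\le2n^2$.
\end{proof}

Propositions~\ref{prop:SCconv} and~\ref{prop:SCach}, together with $\eNS_n\le\eSR_n$, prove the following.

\begin{theorem}\label{thm:SC}
For every channel $W$ and every $r>0$, the equalities~\eqref{eq:SC} hold, and both sequences in~\eqref{eq:SC} equal $\Esc(r)+O(\frac{\log n}n)$.
\end{theorem}

\section{Conclusion}\label{sec:end}

Both exponents of~\cite{OCCB} follow from rejection sampling, the first-order conditions for $I_\alpha$, and the sliding window lemma. The bounds also hold for any resource between shared randomness and non-signaling correlations, such as shared entanglement. In the strong converse regime the upper and lower bounds differ by a factor $O(n^5)$, whose degree does not depend on the alphabets. We have not tried to optimize this degree. Nor have we determined the true error exponents at $r=I_\infty$, where~\eqref{eq:EE} fails.

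\appendix
\section{The Rate $r=I_\infty$}\label{app}

This appendix is not used in the proofs above. At $r=I_\infty$, the bound~\eqref{eq:upper} still shows that both lower limits in~\eqref{eq:EE} are at least $E(r)$. For a noiseless channel, equality fails under both kinds of assistance. We now show that under non-signaling assistance it fails for every channel.

\begin{proposition}
If $r=I_\infty>0$, then $E(r)<\infty$ and $\liminf_{n\to\infty}-\frac1n\log\eNS_n\ge r+E(r)$.
\end{proposition}

\begin{proof}
Let $m(y):=\max_xW(y|x)$. In the notation of Lemma~\ref{lem:renyi},
\[
|\cX|^{-1/\alpha}\sum_ym(y)\le\max_pG_p\le\sum_ym(y),
\]
where the lower bound comes from the uniform $p$. Letting $\alpha\to\infty$ shows $\sum_ym(y)=e^r$. The lower bound then gives $(\alpha-1)I_\alpha\ge\alpha r-\log|\cX|$ for $\alpha>1$, so $E(r)$ is finite.

Let $n$ be large, $M:=\lfloor e^{nr}\rfloor$ and $M':=\lfloor M/2\rfloor$. Take any SR code for $\Wn$ with $M'$ messages, and let $\epsilon'$ be its distortion. By Proposition~\ref{prop:oneshot}(a), it produces a channel $U'\le M'q'$ for some pmf $q'$. Put
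\[
\lambda:=\frac{e^{nr}-M}{e^{nr}-M'}\le2e^{-nr},\qquad U:=(1-\lambda)\Wn+\lambda U'.
\]
The channel $U$ has distortion $\lambda\epsilon'$. It is dominated by $(1-\lambda)m^{\otimes n}+\lambda M'q'$, which has total mass $M$ and hence equals $Mq$ for a pmf $q$. As in~\cite{CLMW}, $U$ is therefore produced by the NS code
\[
\cN(i,\by|\bx,j):=
\begin{cases}
U(\by|\bx)/M&\text{if }i=j,\\[2pt]
\big(Mq(\by)-U(\by|\bx)\big)/\big(M(M-1)\big)&\text{if }i\ne j,
\end{cases}
\]
whose two marginals are $1/M$ and $q(\by)$. Thus $\eNS_n\le2e^{-nr}\,\eSR(M',\Wn)$. Since $M'\ge e^{nr}/6$, Proposition~\ref{prop:EEach} gives $\liminf_{n\to\infty}-\frac1n\log\eSR(M',\Wn)\ge E(r)$, and the claim follows.
\end{proof}

\end{document}
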